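# A short proof of well-posedness for Klein–Gordon singular waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Hoskins, Quinn and Rachh introduced a preconditioned integral equation for waves guided by an infinite interface between two insulators. They proved that it is uniquely solvable, with finitely many exceptions, both when mass and energy are scaled together and when the energy varies at fixed mass. We derive both theorems from one Hilbert–Schmidt estimate. At fixed mass we continue the equation to large imaginary energy, where a Neumann series inverts it. This removes the regularity theory, jump relations and PDE uniqueness argument of the original proof. We also obtain a larger range of weights and show that exceptional energies cannot accumulate at zero.

## 1. The theorem

Let $\gamma\in C^2(\mathbb R;\mathbb R^2)$ satisfy

$$
|\gamma'|=1,\qquad |\gamma''(t)|\le C_2e^{-\beta|t|},\qquad |\gamma(t)-\gamma(s)|\ge c|t-s|,
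\tag{1}
$$

where $\beta>0$ and $0<c\le1$. These conditions are part of the setting of [1, §2.1], with the same constants $\beta$ and $c$.

For $m>0$ and real $E$ with $0<|E|<m$, put $\omega=\sqrt{m^2-E^2}$ and define

$$
\begin{aligned}
\mathcal L\mu(t)&=\mu(t)-\frac m\pi\int_{\mathbb R}K_0\big(\omega|\gamma(t)-\gamma(s)|\big)\,\mu(s)\,ds,\\
\mathcal P\rho(t)&=\rho(t)+\frac{m^2}{E}\int_{\mathbb R}e^{iE|t-s|}\rho(s)\,ds .
\end{aligned}
$$

Here $K_0$ is the modified Bessel function. For a source $f\in C_c(\mathbb R^2)$, the integral equation of [1] is

$$
\mathcal L\mathcal P\rho=2m\,u_i\circ\gamma,\qquad
u_i=\tfrac1{2\pi}K_0(\omega|\cdot|)*f.
\tag{2}
$$

For any real $\alpha$, let $L^2_\alpha$ be the Hilbert space with norm $\|\rho\|_\alpha=\|e^{\alpha|t|}\rho\|_{L^2(\mathbb R)}$.

Fix $\omega_0>0$. Call a real pair $(m,E)$ *admissible* if $m>0$, $E\ne0$ and $m^2-E^2\ge\omega_0^2$.

**Theorem.** *Let $0<\alpha<\min(2\beta,c\omega_0)$. For every admissible pair, $\mathcal L\mathcal P$ is bounded on $L^2_\alpha$. Moreover:*

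1. *If $(m_0,E_0)$ is admissible, then $\mathcal L\mathcal P$ is boundedly invertible at $(m,E)=\lambda(m_0,E_0)$ for all but finitely many $\lambda\in[1,\infty)$.*
2. *If $m>\omega_0$ and $\epsilon_1>0$ are fixed, then $\mathcal L\mathcal P$ is boundedly invertible for all but finitely many real $E$ with $\epsilon_1\le|E|\le\sqrt{m^2-\omega_0^2}$.*

*Outside these finite sets, (2) has a unique solution $\rho\in L^2_\alpha$.*

### Previous results

The two main theorems of Bal, Hoskins, Quinn and Rachh [1, Theorems 3.3 and 3.5] are these solvability statements for smooth curves and

$$
0<\alpha<\frac{\beta c\omega_0}{\beta+c\omega_0}.
$$

This upper bound is less than $\min(\beta,c\omega_0)$, so the theorem above contains both. For the first, take $\omega_0^2=m_0^2-E_0^2$. For the second, take $\omega_0^2=2\epsilon_2m-\epsilon_2^2$, which gives the energy range $\epsilon_1\le|E|\le m-\epsilon_2$.

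The proof in [1] compares the curve with a straight line and applies analytic Fredholm theory. For part 1, it uses convolution kernels for the flat inverse, a third-order expansion of $\gamma$, a double integral split into two regions, and two large-$\lambda$ estimates.

For part 2, it must also prove injectivity when $\operatorname{Im}E>0$. It shows that null vectors are smooth, turns them into solutions of the transmission problem by the jump relations, and applies Green's identity [1, Theorems 3.6 and 3.7, Lemma 4.9]. The companion paper on the Dirac equation [2] also goes through PDE uniqueness. I know of no other proof of these theorems.

### What is new

We keep the comparison with the line and the analytic Fredholm theorem. The simplifications are these.

- **No uniqueness argument is needed.** One explicit complex parameter domain joins the physical energies to $E=i\infty$. Parts 1 and 2 are then the same argument along two paths.
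- **There is one kernel estimate.** An exact formula for the arc–chord defect gives compactness and both required limits, with no division into regions.
- **The flat inverse needs no kernel.** It is enough that its symbol has no zeros in a strip.

The proof uses only two derivatives of $\gamma$ and no result of [1]. All estimates are proved directly for complex parameters. Section 3 adds that one may take $\epsilon_1=0$, which was left open in [1, Remark 4.10], and that part 2 allows corners.

Several ingredients are classical. Comparison with the line goes back to Exner and Ichinose [3]. Weighted versions appear in Exner and Kondej [4] and in Dittrich's limiting absorption principle [5]. Starting a Fredholm continuation at large imaginary frequency is standard in potential scattering [6, §2.2].

## 2. Proof

We use three textbook facts.

**Bessel functions** [7, Chapter 10]. For $\operatorname{Re}z>0$ we have $K_n(z)=\int_0^\infty e^{-z\cosh u}\cosh(nu)\,du$. Hence $K_0'=-K_1$, $|K_1(z)|\le K_1(\operatorname{Re}z)$, and both functions decrease on $(0,\infty)$. For $x>0$,

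$$
0<K_0(x)\le K_1(x)\le C(1+x^{-1})e^{-x}.
$$

For $\omega>0$, the function $\pi^{-1}K_0(\omega|t|)$ is integrable, with Fourier transform $(\xi^2+\omega^2)^{-1/2}$.

**Holomorphy.** A locally bounded family of operators between the spaces $L^2_\alpha$ is holomorphic if its matrix elements between $C_c^\infty$ functions are. Our kernels and symbols are pointwise holomorphic in the parameters. By Fubini's and Morera's theorems, the locally uniform bounds below therefore also prove holomorphy.

**Analytic Fredholm theorem** [8, Theorem VI.14]. Let $M(z)$ be a holomorphic family of compact operators on a Hilbert space, for $z$ in a connected open set $\Omega\subset\mathbb C$. If $I-M(z)$ is invertible at one point, then the points where it is not invertible have no accumulation point in $\Omega$.

### Step 1. Splitting off the straight line

Let $(m,E)$ be admissible and $\rho\in L^2_\alpha\subset L^1$. Then $\mathcal P\rho\in L^2+L^\infty$. The operator $\mathcal L$ acts on this space because $K_0(\omega|\gamma(t)-\gamma(s)|)\le K_0(c\omega|t-s|)$.

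Write $\mathcal L=\mathcal L_0-V$, where $\mathcal L_0$ is the operator for a straight line and $V$ has kernel

$$
v(t,s)=\frac m\pi\Big[K_0\big(\omega|\gamma(t)-\gamma(s)|\big)-K_0\big(\omega|t-s|\big)\Big].
$$

Put $D=-i\partial_t$ and, with principal square roots,

$$
r(\xi)=\sqrt{\xi^2+\omega^2},\qquad \nu=\sqrt{-E^2-2im^2}.
$$

The operator $\mathcal L_0$ is the Fourier multiplier with symbol

$$
1-\frac mr=\frac1{r(r+m)}\,(\xi^2-E^2).
$$

Both factors are smooth with polynomially bounded derivatives, so they act on tempered distributions. Since $(D^2-E^2)e^{iE|t|}=-2iE\delta$, we have $(D^2-E^2)\mathcal P\rho=(D^2+\nu^2)\rho$. Therefore

$$
\mathcal L\mathcal P=a(D)-V\mathcal P,\qquad
a(\xi)=\frac{\xi^2+\nu^2}{r(r+m)}=\frac{1-(1+2i)(m/r)^2}{1+m/r}.
\tag{3}
$$

We now continue the right side of (3) to complex parameters, using the same formulas. Choose $\eta\in(0,\alpha)$ with $\alpha+3\eta<\min(2\beta,c\omega_0)$. Put $\sigma=\alpha+2\eta$ and

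$$
U=\Big\{(m,E)\in\mathbb C^2:\ \operatorname{Re}m>0,\quad \operatorname{Im}E>-\tfrac\eta2,\quad c\operatorname{Re}\omega>\sigma+\eta,\quad \operatorname{Re}\nu>\alpha\Big\}.
$$

The function $\operatorname{Re}\sqrt w=\sqrt{(|w|+\operatorname{Re}w)/2}$ is continuous on $\mathbb C$ and vanishes on the branch cut. So $U$ is open, and $\omega$ and $\nu$ are holomorphic on it. Constants $C$ below do not depend on $(m,E)\in U$.

### Step 2. The flat part is invertible

Let $\Sigma=\{\xi\in\mathbb C:|\operatorname{Im}\xi|\le\alpha\}$.

**Lemma 1.** *On $U$, the operators $a(D)$ form a holomorphic family of bounded invertible operators on $L^2_\alpha$, and*

$$
\|a(D)^{-1}\|\le\sqrt2\,\sup_\Sigma|1/a|<\infty.
$$

*Proof.* Suppose $b$ is holomorphic near $\Sigma$ and bounded on $\Sigma$. For $\rho\in C_c^\infty$, shifting the contour in the Fourier inversion formula gives

$$
e^{\pm\alpha t}\,b(D)\rho=b(D\pm i\alpha)\big(e^{\pm\alpha t}\rho\big).
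$$

Since $e^{2\alpha|t|}\le e^{2\alpha t}+e^{-2\alpha t}\le2e^{2\alpha|t|}$, Plancherel's theorem and density give $\|b(D)\|\le\sqrt2\sup_\Sigma|b|$ on $L^2_\alpha$.

For $(m,E)\in U$ and $\xi\in\Sigma$, the four numbers $\omega\pm i\xi$ and $\nu\pm i\xi$ have positive real part. The products $\xi^2+\omega^2$ and $\xi^2+\nu^2$ therefore avoid $(-\infty,0]$. In particular $\operatorname{Re}r>0$, so $r+m\neq0$. Thus $a$ is holomorphic and has no zeros near $U\times\Sigma$.

By (3), $a\to1$ as $\xi\to\infty$ in $\Sigma$, locally uniformly in $(m,E)$. So $a$ and $1/a$ are bounded on $\Sigma$, locally uniformly in $(m,E)$. Apply the first paragraph to both. ∎

### Step 3. The estimate

**Lemma 2.** *On $U\cap\{E\ne0\}$, the operators $V\mathcal P$ form a holomorphic family of Hilbert–Schmidt operators on $L^2_\alpha$, and*

$$
\|V\mathcal P\|_{\rm HS}\le C\,\frac{|m\omega|}{(\operatorname{Re}\omega)^{7/2}}\Big(1+\frac{|m|^2}{|E|}\Big).
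\tag{4}
$$

*Proof.* We factor through $L^2_{-\eta}$. Write $\mathcal P=I+\frac{m^2}{E}N(E)$, where $N(E)$ has kernel $e^{iE|t-s|}$. On $U$,

$$
e^{-\eta|t|}\,\big|e^{iE|t-s|}\big|\,e^{-\alpha|s|}\le e^{-\eta(|t|+|s|)/2}\in L^2(\mathbb R^2).
$$

So $N(E):L^2_\alpha\to L^2_{-\eta}$ is uniformly bounded and holomorphic, and $\|\mathcal P\|_{L^2_\alpha\to L^2_{-\eta}}\le C(1+|m|^2/|E|)$.

To bound $V$, take $s\ne t$. Let $\Lambda$ be the interval between them, and put $h=|t-s|$ and $d=|\gamma(t)-\gamma(s)|\in[ch,h]$. Expanding the square and using $|\gamma'|=1$ gives

$$
h^2-d^2=\frac12\iint_{\Lambda\times\Lambda}|\gamma'(x)-\gamma'(y)|^2\,dx\,dy
\le\frac{h^4}2\sup_\Lambda|\gamma''|^2.
\tag{5}
$$

Every $x\in\Lambda$ satisfies $|x|\ge|t|-h$ and $|x|\ge|s|-h$. Hence

$$
2\beta|x|\ge\sigma|x|\ge(\alpha+\eta)|t|+\eta|s|-\sigma h.
$$

Dividing (5) by $h+d\ge h$ and using (1), we get

$$
h-d\le C\,h^3e^{\sigma h}\,e^{-(\alpha+\eta)|t|-\eta|s|}.
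\tag{6}
$$

Put $p=c\operatorname{Re}\omega$. Since $v(t,s)=\frac{m\omega}{\pi}\int_d^hK_1(\omega x)\,dx$, we have $|v|\le|m\omega|(h-d)K_1(ph)$. Thus

$$
e^{\alpha|t|}\,|v(t,s)|\,e^{\eta|s|}\le C|m\omega|\,e^{-\eta|t|}\,h^3e^{\sigma h}K_1(ph).
$$

The right side is a function of $t$ times a function of $t-s$. Square it, integrate, and substitute $x=ph$. With $\theta=\sigma/(\sigma+\eta)$ we have $\sigma/p<\theta<1$, so

$$
\|V\|^2_{{\rm HS}(L^2_{-\eta},\,L^2_\alpha)}
\le C|m\omega|^2p^{-7}\int_0^\infty x^6e^{2\theta x}K_1(x)^2\,dx .
$$

The integral is a finite constant. Hence $V:L^2_{-\eta}\to L^2_\alpha$ is Hilbert–Schmidt and holomorphic on all of $U$. Multiplying by the bound for $\mathcal P$ gives (4). ∎

### Step 4. Two paths to infinity

By Lemmas 1 and 2,

$$
M=a(D)^{-1}V\mathcal P
$$

is a holomorphic family of compact operators on $L^2_\alpha$, defined on $U\cap\{E\ne0\}$. We restrict it to a complex line with coordinate $z$, and choose a connected unbounded set $T$ in that line:

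| | $(m,E)$ | $T$ |
|---|---|---|
| Part 1 | $(zm_0,\,zE_0)$ | $[1,\infty)$ |
| Part 2 | $(m,\,z)$ | $[-E_*,E_*]\cup i[0,\infty)$, where $E_*=\sqrt{m^2-\omega_0^2}$ |

*The set $T$ maps into $U$.* On $T$, the numbers $m$ and $\omega$ are real and at least $\omega_0$, the number $E^2$ is real, and $\operatorname{Im}E\ge0$. This gives the first three conditions defining $U$. The fourth follows from

$$
(\operatorname{Re}\nu)^2=\frac{\sqrt{E^4+4m^4}-E^2}{2}\ge\frac{2m^2-E^2}{2}=\frac{m^2+\omega^2}{2}\ge\omega_0^2>\alpha^2 .
$$

In particular every admissible pair lies in $U$. At such a pair, (3) reads

$$
\mathcal L\mathcal P=a(D)(I-M).
$$

So $\mathcal L\mathcal P$ is bounded, and it is invertible exactly when $I-M$ is.

*The norm of $M$ tends to zero as $z\to\infty$ in $T$.*

- In part 1, the symbol at $z=\lambda$ is $a_\lambda(\xi)=a_1(\xi/\lambda)$. Since $\Sigma/\lambda\subset\Sigma$, Lemma 1 bounds $a(D)^{-1}$ uniformly. By (4), $\|M\|=O(\lambda^{-1/2})$.
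- In part 2, at $z=i\tau$ we have $|r|^2\ge m^2+\tau^2-\alpha^2$ on $\Sigma$. By (3), $a\to1$ uniformly on $\Sigma$. By Lemma 1 and (4), $\|M\|=O(\tau^{-5/2})$.

In both cases the Neumann series inverts $I-M$ for all $z\in T$ with $|z|\ge R$, for some $R\ge 1$.

Let $Z\subset\mathbb C$ be the connected component containing $T$ of the preimage of $U$. Removing a point does not disconnect a planar domain, so the analytic Fredholm theorem applies on $Z\setminus\{0\}$. Thus $I-M$ is invertible at all but finitely many points of each compact subset of $Z\setminus\{0\}$. Taking $[1,R]$ proves part 1. Taking $\{E\in\mathbb R:\epsilon_1\le|E|\le E_*\}$ proves part 2.

Finally, $u_i$ is bounded and is $O(e^{-\omega|x|})$ at infinity, while $|\gamma(t)|\ge c|t|-|\gamma(0)|$. Since $\alpha<c\omega$, the right side of (2) belongs to $L^2_\alpha$. This gives the last assertion and completes the proof. ∎

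## 3. Two supplements

Neither statement is needed for the theorems of [1].

**Proposition 3 (no accumulation at zero).** *In part 2, only finitely many $E$ with $0<|E|\le E_*$ are exceptional.*

*Proof.* The pole of $\mathcal P$ at $E=0$ has rank one, as is usual in one-dimensional threshold problems (see [9] and [4]). We cancel it by a change of unknown. Define

$$
\Pi\rho=\Big(\int\rho\Big)\mathbf 1_{[0,1]},\qquad J(E)=I+(E-1)\Pi .
$$

Since $\Pi$ is a rank-one projection on $L^2_\alpha$, the operator $J(E)$ is invertible for $E\ne0$. Also $N(0)\rho$ is the constant function $\int\rho$, so $N(0)J(E)=E\,N(0)$. Hence

$$
\mathcal PJ=J+m^2\,\frac{N(E)-N(0)}{E}\,J+m^2N(0)
$$

extends holomorphically to $E=0$ as a map $L^2_\alpha\to L^2_{-\eta}$.

The operators $V$ and $a(D)^{-1}$ are already holomorphic there. So $(I-M)J$ is the identity plus a holomorphic compact family on all of $Z$. For $E\neq0$ it is invertible exactly when $I-M$ is, and in particular at $E=iR$. By the analytic Fredholm theorem, it fails to be invertible at only finitely many points of the compact set $[-E_*,E_*]\subset Z$. ∎

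**Proposition 4 (corners).** *Part 2 and Proposition 3 also hold for a Lipschitz curve with $|\gamma'|=1$ almost everywhere and $|\gamma(t)-\gamma(s)|\ge c|t-s|$, provided there are vectors $e_\pm$ such that*

$$
|\gamma'(t)-e_\pm|\le Ce^{-\beta|t|}\qquad\text{for almost every }t\text{ with }\pm t>0.
$$

*Proof.* For almost all $x,y\in\Lambda$ we have $|\gamma'(x)-\gamma'(y)|\le Ce^{-\beta\operatorname{dist}(0,\Lambda)}$. This is trivial if $0\in\Lambda$, and otherwise follows by comparing both tangents with $e_+$ or $e_-$.

The identity in (5) then gives (6) with $h$ in place of $h^3$. Since $\int_0^\infty x^2e^{2\theta x}K_1(x)^2\,dx<\infty$, Lemma 2 holds with exponent $3/2$ in place of $7/2$. At $E=i\tau$ this gives $\|M\|=O(\tau^{-1/2})$, which still tends to zero. The rest of the proof is unchanged. ∎
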